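\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OR}{\overline{\mathbb{R}}}
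\newcommand{\Zar}{\operatorname{Zar}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Open cores of subfields of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which o-minimal structures occur as the open core of the expansion of the real field by a subfield. An o-minimal expansion of the real field in a countable language occurs whenever the Zariski closures of the members of each definable family have bounded degree. For a class of subfields modelled on the pseudo real closed fields, this condition is also necessary. Structures generated by restricted power functions satisfy it. In the other direction, every subfield that is not real closed defines the integers together with any restriction of the exponential or the sine function to an interval. In particular, o-minimal open cores of subfields are always polynomially bounded.
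\end{abstract}

\section{Introduction}\label{s:intro}
Let $\OR$ be the real field and let $E$ be a subfield of $\R$. The \textbf{open core} of an expansion of $\OR$ is the structure generated by the open sets, of all arities, that the expansion defines \cite{MS99,DMS10}. This paper asks which structures occur as the open core of $(\OR,E)$.

The subfields studied in the literature lie at two extremes. Some, like number fields, define $\Z$, and then every open set is definable. If $E$ is real closed, then every definable open set is semialgebraic by van den Dries \cite{vdD98}. Block Gorman, Hieronymi and Kaplan \cite{BHK} obtained the same conclusion for pseudo real closed subfields with finitely many orderings. They were motivated by the question of Miller \cite{Mi05} whether every subfield is of one of these two kinds.\newline

\noindent We show that many o-minimal structures lie between the two extremes, and that others, the real exponential field among them, never occur. Both results come from the way definable sets sit inside algebraic varieties. We say that an o-minimal expansion $\calR$ of $\OR$ has \textbf{bounded Zariski closures} if for every definable family $(X_b)$ of subsets of $\R^n$ there is $d\in\N$ such that the Zariski closure of each $X_b$ in $\C^n$ has degree at most $d$. The real field has this property. The expansion by $\exp|_{[0,1]}$ does not, because it defines the germs at $1$ of the functions $x^n$ uniformly in $n$.

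\subsection*{Subfields with prescribed open core}
Our first result is a general existence theorem.

\begin{thmA}[Corollary \ref{thma}]
Let $\calR$ be an o-minimal expansion of $\OR$ in a countable language. If $\calR$ has bounded Zariski closures, then there is a subfield $E$ of $\R$ such that the open core of $(\OR,E)$ is interdefinable with $\calR$.
\end{thmA}

\noindent Thus all of $\calR$ is recovered from a single subfield, and no further open set appears. We write the definable sets of $\calR$ into the closures of the sets of $E$-points of a sequence of varieties with ample cotangent bundle, and make $E$ as generic as these constraints allow.

The construction builds on the curve-excluding fields of Johnson and Ye \cite{JY} and their higher-dimensional versions due to Szachniewicz and Ye \cite{SY}. In those papers a hyperbolic variety is forced to have no rational points. Here its rational points are forced to fill out a prescribed open set of real points, and genericity is taken relative to $\calR$.

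\subsection*{Subfields and the exponential function}
Some hypothesis is needed in Theorem A. The next result holds for all subfields.

\begin{thmB}[Corollary \ref{thmb}]
Let $E$ be a subfield of $\R$ and let $f$ be the restriction of $\exp$ or $\sin$ to a nonempty open interval. If $E$ is not real closed, then $(\OR,f,E)$ defines $\Z$.

Consequently, for every subfield $E$, either $(\OR,E)$ defines $\Z$, or it defines no such $f$ and each of its o-minimal reducts expanding $\OR$ is polynomially bounded.
\end{thmB}

\noindent So the theorem of \cite{BHK} on pseudo real closed subfields has no analogue over the exponential field. The reason is that a subfield that is not real closed defines a non-real embedding of one of its finite extensions. This embedding turns the germ of a polynomial into its whole complex graph.

\subsection*{A characterization}
The same device gives a converse to Theorem A. Call a subfield $L$ of $\R$ \textbf{$\calR$-large} if for every smooth affine variety $Y$ over $L$ with $Y(L)\neq\emptyset$, each Zariski dense subset of $Y(\R)$ that is definable in $\calR$ meets $Y(L)$. Pseudo real closed subfields with finitely many orderings are $\OR$-large by \cite{Pr81}. Call $E$ \textbf{virtually $\calR$-large} if some finite extension of $E$ inside $\R$ is $\calR$-large. Recall that a structure is \textbf{uniformly finite} if the finite members of each definable family have bounded size.

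\begin{thmC}[Theorem \ref{thmc}]
Let $\calR$ be an o-minimal expansion of $\OR$ in a countable language, and let $k$ be its prime model. The following are equivalent:
\begin{enumerate}
\item $\calR$ has bounded Zariski closures;
\item there is a virtually $\calR$-large subfield $E\supseteq k$, not real closed, such that $(\OR,E)$ is uniformly finite and has open core interdefinable with $\calR$;
\item there is a virtually $\calR$-large subfield $E\supseteq k$, not real closed, such that $(\calR,E)$ is uniformly finite.
\end{enumerate}
\end{thmC}

\noindent This is similar in spirit to Block Gorman's criterion \cite{BG23} for an o-minimal theory to admit a generic dense subgroup, where the obstruction is an infinite definable family of germs of endomorphisms.

We do not obtain an exact characterization for arbitrary subfields. For these, the necessary condition that we prove is Proposition \ref{polynomials}, which concerns only polynomials over $E$. We also do not treat open cores that are not o-minimal.

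\subsection*{Power functions}
The hypothesis of Theorem A can be checked using functional transcendence.

\begin{thmD}[Corollary \ref{thmd}]
Let $K\subseteq\R$ be countable. Then there is a subfield $E$ of $\R$ such that the open core of $(\OR,E)$ is interdefinable with $\big(\OR,(x^r|_{[1,2]})_{r\in K}\big)$.
\end{thmD}

\noindent When $K\not\subseteq\Q$, such a field does not define $\Z$ and yet defines open sets that are not semialgebraic, so Miller's question has a negative answer. Theorems B and D together show that a subfield can define any countable set of restricted power functions without defining $\Z$, but cannot define the two-variable function $x^y$ on any box in $(\R^{>0})^2$ without doing so.

\subsection*{Notation and conventions}
Definable means definable with parameters. For basic facts on o-minimality we refer to \cite{vdDbook}. If $\calM$ is an o-minimal field, $\calA\preceq\calM$, and $z$ is a tuple from $M$, then $A\langle z\rangle$ is the definable closure of $Az$, which is an elementary substructure, and $\dim(z/A)$ is the rank of $z$ over $A$. A point $z$ of an $A$-definable set $X$ is \textbf{generic over} $B\supseteq A$ if $\dim(z/B)=\dim X$. For $X\subseteq M^n$ we let $\Zar(X)$ be the Zariski closure of $X$ in $M(\sqrt{-1})^n$.\newline

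\noindent All fields have characteristic zero, and varieties are geometrically integral. The degree of a Zariski closed set is the sum of the degrees of its irreducible components. A closed set of degree at most $d$ is the zero set of polynomials of degree at most $d$. Conversely, the zero set of such polynomials in $n$ variables has degree at most $d^n$ \cite{He83}. We use the tower property of linear disjointness without comment.

\section{Setup}\label{s:setup}
Throughout Sections \ref{s:setup}--\ref{s:opencore}, let $\calR$ be an o-minimal expansion of $\OR$ in a countable language $\calL$ with bounded Zariski closures. Let $T$ be its theory and let $k\subseteq\R$ be its prime model.

For each formula defining a family $(X_b)$ there is $d$ such that $\Zar(X_b)$ is cut out by the polynomials of degree at most $d$ that vanish on $X_b$. This is expressed by a scheme of sentences, one for each degree of a further polynomial vanishing on $X_b$. So it holds with the same $d$ in every model of $T$.

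\subsection{Pure sets}
\begin{defn}
Let $\calM\models T$. A nonempty definable set $X\subseteq M^n$ is \textbf{pure} if every nonempty relatively open subset of $X$ has Zariski closure $\Zar(X)$.
\end{defn}

\noindent Applying the degree bound to the intersections of $X$ with boxes, we see that purity is a first-order condition on the parameters of $X$.

\begin{lem}\label{pure}
Let $\calA\preceq\calB\preceq\calM\models T$ and let $z\in M^n$.
\begin{enumerate}
\item If $X$ is pure and $A$-definable, then $\Zar(X)$ is a variety defined over $A$. If $z\in X$ is generic over $B$, then $\Zar(X)$ is the locus of $z$ over $B$.
\item If $Y$ is $A$-definable and $z\in Y$, then $z$ is generic over $A$ in some pure $A$-definable subset of $Y$. In particular, every definable set is a finite union of pure sets.
\item If $\dim(z/B)=\dim(z/A)$, then $A\langle z\rangle$ and $B$ are linearly disjoint over $A$.
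\end{enumerate}
\begin{proof}
(1) In each degree, the polynomials vanishing on $X$ form an $A$-definable vector space, so $\Zar(X)$ is defined over $A$. Suppose $\Zar(X)=Z_1\cup Z_2$ with $Z_1,Z_2$ closed and $X\not\subseteq Z_1$. Then $Z_2$ contains the nonempty open subset $X\setminus Z_1$ of $X$, and hence all of $X$. Thus $\Zar(X)$ is irreducible. A polynomial over $B$ that vanishes at $z$ vanishes on a subset of $X$ of dimension $\dim X$. Such a subset has interior in $X$, so the polynomial vanishes on $X$.

(2) Take an $A$-definable cell $X_0\subseteq Y$ in which $z$ is generic over $A$. Let $d$ be a degree bound for the intersections of $X_0$ with boxes. For $u\in X_0$, let $I_u$ be the space of polynomials of degree at most $d$ that vanish on a neighborhood of $u$ in $X_0$. Then $I_u\subseteq I_{u'}$ for all $u'$ near $u$. Choose an $A$-definable cell $X\subseteq X_0$ containing $z$ on which $\dim I_u$ is constant. Since $z$ is generic, $X$ is open in $X_0$. The map $u\mapsto I_u$ is locally constant on $X$, and hence constant. By the choice of $d$, the set $X$ is pure. The last statement follows by compactness.

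(3) Every finite tuple $z'$ from $A\langle z\rangle$ satisfies $\dim(z'/B)=\dim(z'/A)$. By (1) and (2), the locus of $z'$ over $B$ is defined over $A$.
\end{proof}
\end{lem}

\begin{lem}\label{relations}
For all $n,r,d$ there is $e$ with the following property. Let $F\subseteq M$ be fields and let $\hat W\subseteq\Aff^{n+r}$ be a variety over $M$ of degree at most $d$, with coordinates $(x,y)$. Suppose that the closure $W$ of its projection to $\Aff^n$ is defined over $F$. If $y_1,\dots,y_r\in M(\hat W)$ are linearly dependent over $F(W)$, then they satisfy a nontrivial relation whose coefficients are polynomials in $F[x]$ of degree at most $e$.
\begin{proof}
The relations among the $y_i$ over $M(W)$ form the annihilator of the linear span of the generic fiber of $\hat W\to W$. The span of a fiber is uniformly definable in algebraically closed fields, where definable functions are piecewise rational. So the space of relations is the kernel of a matrix $\Phi$ over $M[x]$ whose entries have degree bounded in terms of $n,r,d$.

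Write $\Phi=\sum_s\beta_s\Phi_s$, where the $\beta_s\in M$ are linearly independent over $F$ and the $\Phi_s$ are matrices over $F[x]$ with the same degree bound. The $\beta_s$ remain independent over $F(W)$. Hence the relations over $F(W)$ form the common kernel of the $\Phi_s$. Now apply Cramer's rule.
\end{proof}
\end{lem}

\subsection{Varieties that carry the structure}
Every set definable in $\calR$ without parameters is a boolean combination of closed sets definable without parameters. So we may fix nonempty closed sets $Z_j\subseteq\R^{n_j-1}$, for $j\in\N$ and with $n_j\geq2$, that are definable without parameters and generate $\calR$. Set
\[
G_j:=\big\{(z,s)\in\R^{n_j}\ :\ s<\dist(z,Z_j)\big\}.
\]
This set is open. Its closure is given by $s\leq\dist(z,Z_j)$, so $Z_j$ is definable from that closure.

\begin{fact}\label{geometry}\mbox{}
\begin{enumerate}
\item \textup{(Zarhin \cite{Za00})} For every $g\geq2$ there is an absolutely simple abelian variety of dimension $g$ over $\Q$.
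\item \textup{(Debarre \cite{De05}; see also \cite{BD18})} In a complex abelian variety of dimension $g$, the intersection of $c$ general members of suitable powers of a very ample line bundle, where $g/2\leq c<g$, is smooth with ample cotangent bundle.
\end{enumerate}
\end{fact}

\noindent Choose absolutely simple abelian varieties $J_j$ over $\Q$ of strictly increasing dimensions $g_j\geq2n_j$. Let $V_j\subseteq J_j$ be an intersection of $g_j-n_j$ hypersurfaces as in Fact \ref{geometry}(2), using line bundles defined over $\Q$. We choose the coefficients of these hypersurfaces to be real, and close to those of hypersurfaces that meet transversally at the origin. We also arrange that the countable tuple $\tau$ of all these coefficients, for all $j$, is algebraically independent over $k$. Then $V_j$ is a smooth projective variety over $\Q(\tau)$ of dimension $n_j$, its cotangent bundle is ample, and $V_j(\R)\neq\emptyset$.

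Set $E_0:=k(\tau)$. This is a purely transcendental extension of $k$, so $J_j(E_0)=J_j(k)$. No $k$-point lies on a hypersurface with generic coefficients. Therefore
\begin{equation}\label{nopoints}
V_j(E_0)=\emptyset\quad\text{for all }j.
\end{equation}
We add constants for $\tau$ to $\calL$, and continue to write $k$ for the original prime model.\newline

\noindent The next lemma is the form of hyperbolicity that we need. Bounds of this kind are also the basis of \cite{JY,SY}.

\begin{lem}\label{maps}
For all $n,d$ there is $e$ with the following property. Let $F\supseteq\Q(\tau)$ be a field and let $W\subseteq\Aff^n$ be a variety over $F$ of degree at most $d$.
\begin{enumerate}
\item Every nonconstant rational map $f:W\dashrightarrow V_j$ over $F$ has $j\leq e$ and is given by polynomials over $F$ of degree at most $e$.
\item There are only finitely many such maps. If $F'/F$ is regular, then every nonconstant rational map $W\dashrightarrow V_j$ over $F'$ is defined over $F$.
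\end{enumerate}
\begin{proof}
For (1) we may assume that $F$ is algebraically closed, since a representation of given degree descends by linear algebra. Let $m:=\dim W\geq1$. Choose a finite linear projection $\rho:W\to\Aff^m$ and a linear function $\theta$ that generates $F(W)$ over $F(\Aff^m)$. The preimage of a general line is an irreducible curve of degree at most $d$, and $f$ is nonconstant on it. Let $C$ be its smooth projective model. The genus $g$ of $C$ is less than $d^2$.

Since $J_j$ is simple, the Jacobian of $C$ maps onto $J_j$. Thus $g_j<d^2$, which bounds $j$. Since the cotangent bundle of $V_j$ is ample, the degree of $f$ on $C$ is at most $c_j(2g-2)$ for a constant $c_j$; see \cite[\S3]{Dem97}. Let $\phi$ be a ratio of two homogeneous coordinates of $f$. For $0\leq i<\deg\rho$, the trace of $\phi\theta^i$ to $F(\Aff^m)$ has bounded degree on a general line, and hence has bounded degree. These traces determine $\phi$ through a linear system with coefficients of bounded degree. This proves (1).

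By (1), the nonconstant maps over an algebraically closed field form a constructible family. If there were infinitely many, we could differentiate a one-parameter family of them. This would give a nonzero section of $f^*T_{V_j}$ on a curve $C$ as above, which is impossible because the dual bundle is ample. So there are finitely many over each algebraically closed extension $\Omega$ of $F$. They are permuted by $\operatorname{Aut}(\Omega/F^{\operatorname{alg}})$, and hence are defined over $F^{\operatorname{alg}}$. Statement (2) follows.
\end{proof}
\end{lem}

\begin{lem}\label{selfmaps}
If $i\neq j$, then every rational map $V_j\dashrightarrow V_i$ is constant. The nonconstant rational maps $V_j\dashrightarrow V_j$ over $\R$ form a finite group $\Gamma_j$ of automorphisms.
\begin{proof}
Since $n_j\geq2$, the Lefschetz theorem shows that $J_j$ is the Albanese variety of $V_j$. So every rational map $V_j\dashrightarrow V_i$ is the restriction of a homomorphism $J_j\to J_i$ followed by a translation. If $i\neq j$, the homomorphism is zero. If $i=j$, it is zero or an isogeny. Thus the nonconstant self-maps of $V_j$ are surjective morphisms. By Lemma \ref{maps} they form a finite monoid, and by surjectivity this monoid is a group.
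\end{proof}
\end{lem}

\noindent Choose a semialgebraic homeomorphism $h_j$ from $\R^{n_j}$ onto an open subset of $V_j(\R)$ that lies in a standard affine chart and is disjoint from its images under the nontrivial elements of $\Gamma_j$. We may take $h_j$ to be definable over $\tau$. Set
\[
U_j:=\bigcup_{\gamma\in\Gamma_j}\gamma\big(h_j(G_j)\big)\subseteq V_j(\R).
\]
This set is $\calL$-definable without parameters. We also write $U_j$ for its interpretation in other models of $T$.

\subsection{Rich pairs}
\begin{defn}\label{defn:rich}
A \textbf{pair} is a structure $(\calM,E)$ where $\calM\models T$ and $E$ is a subfield of $M$ that contains $E_0$ and satisfies $V_j(E)\subseteq U_j$ for all $j$.

A pair is \textbf{rich} if the following holds. Let $X\subseteq M^{n+r}$ be pure, with coordinates $(x,y)$. Let $\hat W:=\Zar(X)$ and let $W$ be the Zariski closure of the projection of $X$ to $M^n$. Suppose that
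\begin{enumerate}
\item[(R1)] $W$ is defined over $E$;
\item[(R2)] for every nonconstant rational map $f:W\dashrightarrow V_j$ over $E$, we have $f(x)\in U_j$ for all $(x,y)\in X$ outside a definable set of dimension less than $\dim X$;
\item[(R3)] $y_1,\dots,y_r\in M(\hat W)$ are linearly independent over $E(W)$.
\end{enumerate}
Then there is $(a,b)\in X$ such that $a\in E^n$ and $b_1,\dots,b_r$ are linearly independent over $E$.
\end{defn}

\noindent By purity, a proper closed subset of $\hat W$ meets $X$ in a set of smaller dimension. So (R2) does not depend on the polynomials used to represent $f$.

\begin{lem}\label{elementary}
The rich pairs form an elementary class.
\begin{proof}
Fix a formula defining $X$. Purity is a first-order condition, and the degrees of $\hat W$ and $W$ are bounded. So (R1) says that $W$ is the zero set of polynomials over $E$ of bounded degree. By Lemma \ref{maps}, condition (R2) involves only boundedly many $j$ and maps of bounded degree. By Lemma \ref{relations}, condition (R3) involves only relations of bounded degree. The conclusion is clearly first-order.
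\end{proof}
\end{lem}

\begin{prop}\label{existence}
There is a subfield $E$ of $\R$ such that $(\calR,E)$ is a rich pair.
\begin{proof}
Let $\mathfrak c:=2^{\aleph_0}$ and write $\R=\{t_\alpha:\alpha<\mathfrak c\}$. Let $(X_\alpha)_{\alpha<\mathfrak c}$ list the pure sets, together with a splitting $(x,y)$ of their coordinates, so that each entry occurs cofinally often. We construct an increasing chain of pairs $(\calM_\alpha,E_\alpha)$ such that $\calM_\alpha\preceq\calR$, $|M_\alpha|\leq\aleph_0+|\alpha|$, and
\begin{equation}\label{chain}
M_\alpha\text{ and }E_{\alpha+1}\text{ are linearly disjoint over }E_\alpha.
\end{equation}
Let $M_0$ be the definable closure of $\emptyset$. Then $(\calM_0,E_0)$ is a pair by \eqref{nopoints}. At limit stages we take unions.

Suppose that $X_\alpha$ is $M_\alpha$-definable and satisfies (R1) and (R2) with $E_\alpha$ in place of $E$. Since $|M_\alpha|<\mathfrak c$, there is a point $(a,b)\in X_\alpha$ that is generic over $M_\alpha$. Set
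\[
E_{\alpha+1}:=E_\alpha(a),\qquad M_{\alpha+1}:=M_\alpha\langle a,b,t_\alpha\rangle.
\]
By Lemma \ref{pure}, the locus of $a$ over $M_\alpha$ is $W$. This variety is defined over $E_\alpha$, so \eqref{chain} holds. A point of $V_j(E_{\alpha+1})\setminus V_j(E_\alpha)$ has the form $f(a)$ for a nonconstant rational map $f:W\dashrightarrow V_j$ over $E_\alpha$. It lies in $U_j$ by (R2) and genericity. So $(\calM_{\alpha+1},E_{\alpha+1})$ is a pair. In all other cases, set $E_{\alpha+1}:=E_\alpha$ and $M_{\alpha+1}:=M_\alpha\langle t_\alpha\rangle$.

Let $E:=\bigcup_\alpha E_\alpha$. Then $(\calR,E)$ is a pair. By \eqref{chain} and induction, each $M_\alpha$ is linearly disjoint from $E$ over $E_\alpha$. Suppose that $X$ satisfies (R1)--(R3). Choose $\alpha$ such that $X=X_\alpha$, this set is $M_\alpha$-definable, and $W$ is defined over $E_\alpha$. At stage $\alpha$ we adjoined a generic point $(a,b)$ of $X$, and $a\in E^n$. By (R3) and Lemma \ref{pure}(1), the tuple $b$ is linearly independent over $E_\alpha(a)=E_{\alpha+1}$. Since $b$ lies in $M_{\alpha+1}$, it is linearly independent over $E$.
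\end{proof}
\end{prop}

\section{The Back-and-Forth System}\label{s:bnf}
Fix an uncountable cardinal $\kappa$. A set is \textbf{small} if it has cardinality less than $\kappa$.

\begin{defn}
For pairs $(\calA,F)$ and $(\calB,G)$, we write $(\calA,F)\leq(\calB,G)$ if $\calA\preceq\calB$, $F\subseteq G$, and $A$ is linearly disjoint from $G$ over $F$. We then call $(\calA,F)$ a \textbf{strong subpair} of $(\calB,G)$.
\end{defn}

\noindent In this situation $A\cap G=F$. Since $A$ is real closed, it follows that $G/F$ is regular. The relation $\leq$ is transitive, and elementary subpairs are strong.

\begin{lem}\label{embedding}
Let $(\calM,E)$ be a $\kappa$-saturated rich pair. Suppose that $(\calA,F)\leq(\calM,E)$ and $(\calA,F)\leq(\calB,G)$, where $B$ is small. Then $(\calB,G)$ is isomorphic over $A$ to a strong subpair of $(\calM,E)$.
\begin{proof}
We need an $\calL$-elementary embedding of $\calB$ into $\calM$ over $A$ that maps $G$ into $E$ and maps $G$-linearly independent tuples to $E$-linearly independent tuples. These requirements form a partial type over $A$. By saturation it suffices to satisfy finitely many of them.

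Let $b$ be a basis for the $G$-span of the finitely many elements of $B$ that are involved. Let $a$ be a tuple from $G$ listing the coordinates of these elements in this basis, together with those of the elements that lie in $G$. Every element involved is a polynomial in $(a,b)$, and the independence of a tuple of them is witnessed by the nonvanishing of a minor in the entries of $a$. So it suffices to do the following. Given an $A$-definable set $Y$ containing $(a,b)$, we find $(a',b')\in Y(\calM)$ such that $a'$ lies in $E$ and $b'$ is linearly independent over $E$.

Let $\hat W$ and $W$ be the loci of $(a,b)$ and of $a$ over $A$. Since $G$ is linearly disjoint from $A$ over $F$, the variety $W$ is defined over $F$. The extension $E/F$ is regular. By Lemma \ref{maps}, there are only finitely many nonconstant maps $f:W\dashrightarrow V_j$ over $E$, and all of them are defined over $F$. For each of them, $f(a)\in V_j(G)\subseteq U_j$. After shrinking $Y$, we may therefore assume that $f(x)$ is defined and lies in $U_j$ for all such $f$ and all $(x,y)\in Y$.

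By Lemma \ref{pure} there is a pure $A$-definable set $X\subseteq Y$ with $\Zar(X)=\hat W$. Interpreted in $\calM$, it satisfies (R1) and (R2). For (R3), identify $A(a,b)$ with the subfield $A(\hat W)$ of $M(\hat W)$. This subfield is linearly disjoint from $M$ over $A$, and $A$ is linearly disjoint from $E$ over $F$. Hence $A(a,b)$ is linearly disjoint from $E$ over $F$, and so from $E(a)$ over $F(a)$. The tuple $b$ is linearly independent over $F(a)\subseteq G$, so it is linearly independent over $E(a)=E(W)$. Richness now gives $(a',b')$.
\end{proof}
\end{lem}

\begin{thm}\label{bnf}
Let $(\calM_1,E_1)$ and $(\calM_2,E_2)$ be $\kappa$-saturated rich pairs. The set $\calI$ of isomorphisms from a small strong subpair of the first onto a small strong subpair of the second is a back-and-forth system. In particular, every map in $\calI$ is elementary.
\begin{proof}
Let $\iota\in\calI$ have domain $(\calA,F)$, and let $c\in M_1$. Choose a small elementary subpair $(\calB,G)$ of $(\calM_1,E_1)$ that contains $A$ and $c$. Then $(\calA,F)\leq(\calB,G)\leq(\calM_1,E_1)$. By Lemma \ref{embedding}, the map $\iota$ extends to an isomorphism from $(\calB,G)$ onto a strong subpair of $(\calM_2,E_2)$. The other direction is symmetric.
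\end{proof}
\end{thm}

\section{Open core and finite extensions}\label{s:opencore}

\subsection{Open sets}
The following proof uses the method of Boxall and Hieronymi \cite{BH12}, in which an open set is covered by boxes with generic endpoints.

\begin{thm}\label{opencore}
Let $(\calM,E)$ be a rich pair. Then every open set definable in $(\calM,E)$ is definable in $\calM$, and $(\calM,E)$ is uniformly finite.
\begin{proof}
By Lemma \ref{elementary} we may pass to an elementary extension. So assume that $(\calM,E)$ is $\kappa$-saturated, and that the open set $X\subseteq M^n$ is definable over a small strong subpair $(\calA,F)$. We show that $X$ is $\calL(A)$-definable. By compactness, it suffices to take $u\in X$ and $u'\in M^n$ with the same $\calL(A)$-type, and to show that $u'\in X$.

For $d\in M^{2n}$, let $Q_d:=\prod_i(d_{2i-1},d_{2i})$. Fix a box $Q$ with $u\in Q\subseteq X$. Let $(\calB,G)$ be a small strong subpair that contains $A$, $u$, $u'$ and the endpoints of $Q$. Let $p(z)$ be a complete $\calL(B)$-type of rank $2n$ that contains the formula $u\in Q_z\subseteq Q$. Restrict $p$ to $Au$, replace $u$ by $u'$, and extend the result to a complete $\calL(B)$-type $p'$ of rank $2n$.

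For any realization $z$ of $p$ or $p'$, the structure $(B\langle z\rangle,G)$ is a pair, and $(\calB,G)\leq(B\langle z\rangle,G)$. By Lemma \ref{embedding}, there are realizations $d$ of $p$ and $d'$ of $p'$ in $M$ such that $(B\langle d\rangle,G)$ and $(B\langle d'\rangle,G)$ are strong subpairs of $(\calM,E)$.

By Lemma \ref{pure}(3), the field $A\langle d\rangle$ is linearly disjoint from $B$ over $A$. Since $A$ is linearly disjoint from $G$ over $F$, we get $(A\langle d\rangle,F)\leq(B\langle d\rangle,G)$. So $(A\langle d\rangle,F)$ is a strong subpair of $(\calM,E)$, and so is $(A\langle d'\rangle,F)$. These two pairs are isomorphic over $A$ by a map sending $d$ to $d'$. By Theorem \ref{bnf}, the tuples $d$ and $d'$ have the same type over $A$ in $(\calM,E)$. Since $Q_d\subseteq X$, we conclude that $u'\in Q_{d'}\subseteq X$.

If uniform finiteness failed, then a saturated elementary extension would define an infinite closed discrete set. By the first part this set would be definable in a model of $T$, which contradicts o-minimality.
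\end{proof}
\end{thm}

\begin{cor}\label{thma}
Let $(\calR,E)$ be a rich pair, as given by Proposition \ref{existence}. Then $E$ is not real closed, and the open core of $(\OR,E)$ is interdefinable with $\calR$.
\begin{proof}
By Theorem \ref{opencore}, every open set definable in $(\OR,E)$ is definable in $\calR$.

For the converse, let $X$ be a nonempty open definable subset of $h_j(G_j)$. Then $X$ is pure, and its Zariski closure is an affine part of $V_j$. By Lemma \ref{selfmaps}, the nonconstant maps from $V_j$ to the varieties $V_i$ over $E$ all belong to $\Gamma_j$, and so they preserve $U_j$. Richness with $r=0$ shows that $X$ contains an $E$-point. Since also $V_j(E)\subseteq U_j$, the set $h_j^{-1}\big(V_j(E)\big)$ is a dense subset of $G_j$. Hence the closure of $G_j$ is definable in $(\OR,E)$, and $Z_j$ is definable in its open core. The sets $Z_j$ generate $\calR$.

Finally, $G_j$ is not dense in $\R^{n_j}$, so $V_j(E)$ is not dense in $V_j(\R)$. Thus $E$ is not real closed.
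\end{proof}
\end{cor}

\subsection{Finite extensions}
Let $E\subseteq L\subseteq\R$ be fields with $L/E$ finite, and write $L\otimes_E\R=\prod_vL_v$, where each $L_v$ is $\R$ or $\C$. For an affine variety $Y$ over $L$, the Weil restriction $W:=\Res_{L/E}Y$ is an affine variety over $E$ with
\[
W(E)=Y(L),\qquad W(\R)=\prod_vY(L_v).
\]
One of the factors corresponds to the inclusion $L\subseteq\R$. The next result is an ordered version of the theorem of Johnson and Ye \cite{JY} that proper finite extensions of curve-excluding fields are pseudo algebraically closed.

\begin{prop}\label{finiteext}
Let $(\calR,E)$ be a rich pair and let $L\subseteq\R$ be a proper finite extension of $E$. Then $L$ is $\calR$-large. It is also pseudo real closed with finitely many orderings.
\begin{proof}
Let $Y$ be a smooth affine variety over $L$ and let $W:=\Res_{L/E}Y$. We claim that there is no nonconstant rational map $f:W\dashrightarrow V_j$ over $E$. Over $E^{\operatorname{alg}}$, the variety $W$ is the product of the conjugates of $Y$. Choose a factor on which $f$ depends, and view $f$ as a map on this factor over the function field of the other factors. By Lemma \ref{maps}(2), it is defined over $E^{\operatorname{alg}}$. So $f$ depends on this factor alone. But the absolute Galois group of $E$ fixes $f$ and permutes the factors transitively, and there are at least two of them. This proves the claim.

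By Lemma \ref{pure}(2), each Zariski dense definable subset of $W(\R)$ contains a pure set with Zariski closure $W$. By the claim and richness, it contains an $E$-point. Suppose that each $Y(L_v)$ is nonempty and that $X\subseteq Y(\R)$ is definable and Zariski dense. The product of $X$ with the remaining factors $Y(L_v)$ is Zariski dense in $W$. Therefore $X$ meets $Y(L)$. In particular, $L$ is $\calR$-large.

For positive $c\in E$, the conic $x_1^2+x_2^2=c$ has no nonconstant map to an abelian variety, so it has an $E$-point by richness. Thus $E$ has a unique ordering, and the orderings of $L$ correspond to the real factors $L_v$. By the previous paragraph, a smooth affine variety over $L$ with a point in every real closure of $L$ has an $L$-point. So $L$ is pseudo real closed.
\end{proof}
\end{prop}

\section{Conjugation}\label{s:conj}
We now drop the standing assumptions. In this section $E$ is an arbitrary subfield of $\R$ that is not real closed. We identify $\C$ with $\R^2$.

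\begin{lem}\label{sigma}
There are a finite extension $L\subseteq\R$ of $E$ and an embedding $\sigma:L\to\C$ over $E$ with $\sigma(L)\not\subseteq\R$. Both are definable in $(\OR,E)$, and $\big\{(x,\sigma x):x\in L\big\}$ is dense in $\R\times\C$.
\begin{proof}
Take $\alpha\in\R\setminus E$ algebraic over $E$. If $\alpha$ has a non-real conjugate over $E$, let $L:=E(\alpha)$. Otherwise $\alpha$ has a real conjugate $\alpha'\neq\alpha$. Replacing $\alpha$ by $\pm(\alpha-q)$ for a suitable rational $q$, we may assume that $\alpha'<0<\alpha$. Let $L:=E(\sqrt\alpha)$, and let $\sigma$ be any embedding over $E$ with $\sigma(\alpha)=\alpha'$.

A basis of $L$ over $E$, together with its image under $\sigma$, defines $L$ and $\sigma$ with parameters. The last claim holds because $L$ is dense in $L\otimes_E\R$, which has $\R\times\C$ as a factor.
\end{proof}
\end{lem}

\noindent Fix such $L$ and $\sigma$. For $X\subseteq\R^n$, let $X^\sigma\subseteq\C^n$ be the euclidean closure of $\sigma(X\cap L^n)$. If $(X_b)$ is a definable family in some expansion of $(\OR,E)$, then so is $(X_b^\sigma)$.

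\subsection{Defining the integers}
\begin{prop}\label{polynomials}
Let $\mathcal S$ be an expansion of $(\OR,E)$. Suppose that $\mathcal S$ defines a family of functions $f_b:I_b\to\R$ on nonempty open intervals, and that this family contains restrictions of polynomials in $E[x]$ of arbitrarily large degree. Then $\mathcal S$ defines $\Z$.
\begin{proof}
Let $X_b$ be the graph of $f_b$. Suppose that $f_b$ is the restriction of $p\in E[x]$. Then $\sigma\big(p(x)\big)=p(\sigma x)$ for $x\in L$, and $\sigma(I_b\cap L)$ is dense in $\C$ by Lemma \ref{sigma}. So $X_b^\sigma$ is the graph of $p$ on all of $\C$.

Let $B$ be the set of all $b$ such that $X_b^\sigma$ is the graph of an entire function $p_b$ that has no zeros of large modulus and for which
\[
n_b:=\lim_{|z|\to\infty}\frac{zp_b'(z)}{p_b(z)}
\]
exists in $\C$. The set $B$ is definable. For $b\in B$, the function $p_b$ has polynomial growth, so it is a polynomial, and $n_b$ is its degree. Hence $N:=\{n_b:b\in B\}$ is an infinite definable subset of $\N$. For $b\in B$ and $z\in\C$ we have
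\[
z^{n_b}=\lim_{s\to+\infty}\frac{p_b(sz)}{p_b(s)}.
\]
Thus $(n,z)\mapsto z^n$ is definable on $N\times\C$. The complex exponential function is the limit of $(1+z/n)^n$ as $n\to\infty$ in $N$. So it is definable, and so is its kernel $2\pi\sqrt{-1}\,\Z$.
\end{proof}
\end{prop}

\begin{cor}\label{thmb}
Theorem B holds.
\begin{proof}
From a restriction of $\exp$ or $\sin$, differentiation and the addition formulas define $\exp$ or $\cos$, respectively, on some interval $[0,\varepsilon]$ with $0<\varepsilon<1$. For real $s\geq1$, consider the function
\[
x\mapsto\exp(s\log x)\ \text{ on }(1,e^{\varepsilon/s}),\qquad\text{or}\qquad x\mapsto\cos(s\arccos x)\ \text{ on }\big(\cos(\varepsilon/s),1\big).
\]
These functions form a definable family. For $s\in\N$ they are restrictions of polynomials over $\Z$ of degree $s$. So the first statement follows from Proposition \ref{polynomials}.

Now let $E$ be any subfield such that $(\OR,E)$ does not define $\Z$. If $E$ is not real closed, then $(\OR,E)$ defines no such restriction by the first statement. If $E$ is real closed, the same holds because every definable closed set is semialgebraic \cite{vdD98}. Finally, an o-minimal expansion of $\OR$ that does not define $\exp$ is polynomially bounded by Miller \cite{Mi94}.
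\end{proof}
\end{cor}

\subsection{The converse to Theorem A}
\begin{thm}\label{thmc}
Theorem C holds.
\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Theorem \ref{opencore}, Corollary \ref{thma} and Proposition \ref{finiteext}. If (2) holds, then $(\calR,E)$ is interdefinable with $(\OR,E)$, which gives (3).

Assume (3). A finite extension of $E$ inside $\R$ is definable in $(\OR,E)$, and it is not real closed by the Artin--Schreier theorem. So we may assume that $E$ itself is $\calR$-large. Take $L$ and $\sigma$ as in Lemma \ref{sigma}. Let $(X_b)_{b\in\R^m}$ be a family of subsets of $\R^n$ that is definable in $\calR$ without parameters. We claim that
\begin{equation}\label{conjugate}
X_b^\sigma=\Zar(X_b)\quad\text{for all }b\in k^m.
\end{equation}
The set $\Zar(X_b)$ is defined over $k$, and $\sigma$ fixes $k$. This gives the inclusion from left to right.

For the other inclusion, consider an irreducible component of $\Zar(X_b)$. The points of $X_b$ on it are Zariski dense in it, so it is defined over $\R\cap k^{\operatorname{alg}}=k$. Let $Y$ be a smooth affine open part of this component, defined over $k$. Then $Y$ has a real point, and hence a $k$-point. So $W:=\Res_{L/E}Y$ is smooth and has an $E$-point. Let $O$ be a nonempty open semialgebraic subset of $Y(\C)$. In $W(\R)=\prod_vY(L_v)$, consider the points whose coordinate at the inclusion $L\subseteq\R$ lies in $X_b$ and whose coordinate at $\sigma$ lies in $O$. They form a Zariski dense set definable in $\calR$. Since $E$ is $\calR$-large, there is $y\in X_b\cap L^n$ with $\sigma y\in O$. This proves \eqref{conjugate}.

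Now consider the sets of isolated points of $X_b^\sigma\cap\Lambda$, where $\Lambda$ ranges over the complex affine subspaces of $\C^n$. They form a definable family in $(\calR,E)$, so the finite ones have bounded size. Take $b\in k^m$ and a general $\Lambda$ of codimension $l$. By \eqref{conjugate}, the number of isolated points is the total degree of the $l$-dimensional components of $\Zar(X_b)$. So the degree of $\Zar(X_b)$ is bounded for $b\in k^m$, say by $d$.

For each $e$, there is a formula in $b$ saying that every polynomial of degree at most $e$ vanishing on $X_b$ also vanishes on the complex zero set of those of degree at most $d$ that vanish on $X_b$. It holds for all $b\in k^m$. Since $k\preceq\calR$, it holds for all $b\in\R^m$. This proves (1).
\end{proof}
\end{thm}

\section{Power functions}\label{s:powers}
In this section $\exp:\C^n\to(\C^\times)^n$ is the coordinatewise exponential map. We use Ax's theorem \cite{Ax71} in its uniform version, which follows from it by compactness; see Kirby \cite{Ki09}.

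\begin{fact}\label{ax}
Let $Y\subseteq\C^n$ be an irreducible analytic set, and let $\Lambda_Y$ be the smallest linear subspace with a translate containing $Y$. Let $V\subseteq(\C^\times)^n$ be an algebraic variety containing $\exp(Y)$. If
\[
\dim V+\dim\Lambda_Y<n+\dim Y,
\]
then $\exp(Y)$ lies in a coset of a proper subtorus. The subtorus can be taken from a finite set that depends only on $n$ and the degree of $V$.
\end{fact}

\begin{lem}\label{leaves}
For every linear subspace $\Lambda\subseteq\C^n$ and every $d$, there is $d'$ with the following property. Let $V\subseteq(\C^\times)^n$ be Zariski closed of degree at most $d$, and let $Y$ be an irreducible component of the analytic set $\{z\in\Lambda:\exp z\in V\}$. Then the Zariski closure of $\exp(Y)$ has degree at most $d'$.
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $V$ is irreducible. Let $\calH$ be the finite set of proper subtori that Fact \ref{ax} provides for degrees at most $d$. If $\Lambda$ lies in the Lie algebra of some proper subtorus, we add one such subtorus to $\calH$.

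Suppose first that $\exp(Y)$ lies in a coset of some $H\in\calH$. Pick $z_0\in Y$. Then $Y-z_0$ is an irreducible component of
\[
\big\{z\in\Lambda\cap\Lie H\ :\ \exp z\in\exp(-z_0)V\cap H\big\}.
\]
The set $\exp(-z_0)V\cap H$ has bounded degree, so the inductive hypothesis applies inside $H$.

Otherwise, Fact \ref{ax} and the lower bound for the dimension of a component of an intersection give
\[
\dim V+\dim\Lambda_Y\ \geq\ n+\dim Y\ \geq\ \dim V+\dim\Lambda.
\]
Since $\Lambda_Y\subseteq\Lambda$, equality holds throughout and $\Lambda_Y=\Lambda$. By the choice of $\calH$, the space $\Lambda$ lies in the Lie algebra of no proper subtorus. So $\exp(Y)$ lies in no coset of a proper subtorus. Applying Fact \ref{ax} to the Zariski closure $V'$ of $\exp(Y)$, we get $\dim V'\geq n+\dim Y-\dim\Lambda=\dim V$. Thus $V'=V$.
\end{proof}
\end{lem}

\begin{prop}\label{powers}
For every $K\subseteq\R$, the structure $\big(\OR,(x^r|_{[1,2]})_{r\in K}\big)$ has bounded Zariski closures.
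\begin{proof}
This structure is o-minimal, and each of its definable sets is existentially definable with parameters \cite{Ga96,Wi96}. In an existential formula, introduce new variables for the arguments and values of the power functions. Distinguish cases according to whether the arguments lie in $[1,2]$, and write every other variable as a difference of two positive ones. In this way each definable family becomes a finite union of families $\pi(P_b\cap\exp\Lambda)$. Here $\pi$ is a linear map, $\Lambda\subseteq\R^n$ is a linear subspace, and $(P_b)$ is a semialgebraic family of subsets of $(\R^{>0})^n$. Linear maps do not increase the degree of the Zariski closure. So it suffices to bound the degree of $\Zar(P_b\cap\exp\Lambda)$.

The map $\lambda:w\mapsto\log w+\Lambda$ from $(\R^{>0})^n$ to $\R^n/\Lambda$ has a rational differential. By induction on dimension, we can therefore partition $P_b$ into boundedly many semialgebraic sets $Q$ of bounded complexity with two properties. Each $Q$ is open in the smooth real locus of a variety $V$ of bounded degree, and at every point of $Q$ the differential of $\lambda$ on $V$ has its generic rank. Then $Q\cap\exp\Lambda$ is an analytic manifold. It has boundedly many connected components, because the real exponential field is o-minimal \cite{Wi96}.

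Let $S$ be one of these components. By the constant rank theorem, near each point of $\log S$ the set $\{z\in\Lambda\otimes\C:\exp z\in V\}$ is a complex manifold, and it is the complexification of $\log S$. So $\log S$ lies in a single irreducible component $Y$ of this set, and every holomorphic function that vanishes on $\log S$ vanishes on $Y$. Hence $\Zar(S)$ is the Zariski closure of $\exp(Y)$. Its degree is bounded by Lemma \ref{leaves}.
\end{proof}
\end{prop}

\noindent Combining Proposition \ref{powers} with Corollary \ref{thma} and Proposition \ref{finiteext}, we obtain the following.

\begin{cor}\label{thmd}
For every countable $K\subseteq\R$ there is a subfield $E$ of $\R$ such that the open core of $(\OR,E)$ is interdefinable with $\big(\OR,(x^r|_{[1,2]})_{r\in K}\big)$. Moreover, $E$ can be chosen so that it is not real closed and each of its proper finite extensions in $\R$ is pseudo real closed with finitely many orderings.
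\end{cor}

\end{document}
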